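\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Un}{\mathrm{U}(n)}
\newcommand{\un}{\mathfrak{u}(n)}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\title{Nilspace models and near-extremisers of the matrix-valued Gowers norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a $99\%$ inverse theorem, with a power bound, for the matrix-valued Gowers norms of every order on finite abelian groups. If a function whose values are $n\times n$ contractions has $U^k$-norm at least $1-\delta$, then it lies within $C\delta^{c}$ of a unitary-valued polynomial map of degree at most $k-1$ in the sense of Leibman. The constants depend on $n$ and $k$ only. We also obtain an analogue of Jordan's theorem: the image of such a polynomial map is covered by boundedly many cosets of a torus. The proof passes to a continuous model on a nilspace of finite rank and reduces the problem to finitely many parameters.
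\end{abstract}

\tableofcontents

\section{Introduction.}

The \textit{matrix-valued Gowers norm} of order $k$ of a function $f:G\to M_n(\mathbb C)$ on a finite abelian group is given by
\begin{equation}\label{eq:gowers}
\|f\|_{U^k}^{2^k}=\E_{x,h_1,\dots,h_k\in G}\tr\big(\Delta_{h_k}\cdots\Delta_{h_1}f(x)\big),
\qquad \Delta_hf(x)=f(x+h)f(x)^*,
\end{equation}
where $\tr$ is the normalized trace. The same formula makes sense on any finite group. If all values of $f$ are contractions, then \eqref{eq:gowers} is at most $1$. Equality holds exactly when $f$ is unitary-valued and $\Delta_{h_k}\cdots\Delta_{h_1}f\equiv1$ for all $h_1,\dots,h_k$, that is, when $f$ is a \textit{polynomial map of degree at most $k-1$} into $\Un$ in the sense of Leibman \cite{L02}. The \textit{$99\%$ inverse problem} asks whether near equality forces $f$ to be close to a polynomial map, with estimates that do not depend on $G$.

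For $n=1$ the answer is positive by a theorem of Eisner and Tao \cite{ET12}, which extends the low degree test of \cite{AKKLR05}. For $k=2$ the problem concerns approximate representations. Following the work of Kazhdan \cite{K82} on the uniform version, it was solved by Gowers and Hatami \cite{GH17}, with estimates independent of $n$ as well. The problem for matrix-valued functions and higher $k$ was raised by Jamneshan and Thom \cite[Section 1]{JT24}. They solved it, again independently of $n$, for perfect groups of bounded commutator width. On a perfect group every polynomial map is a homomorphism times a constant \cite{JT24}, so that no higher order structure appears. Abelian groups, the home of higher order Fourier analysis, lie at the other extreme, and these results do not cover them when $n\geq2$ and $k\geq3$. The purpose of this article is to solve the problem for all finite abelian groups, in every order and every fixed dimension.

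The scalar proof is an induction on $k$ which rests on two facts: polynomial phases form a group, and two nearby polynomial phases differ by a constant. Neither fact survives for matrices. Already the pointwise product of two representations need not be polynomial of any degree. Thus, having approximated each $\Delta_hf$ by a polynomial map, one has no evident way of making the approximants satisfy the cocycle identity. An explicit description of polynomial maps is not available either, beyond the quadratic case treated in \cite{JT24}.

We therefore do not induct on $k$. We pass to an ultralimit of near-extremisers, which satisfies the polynomial identity almost everywhere. By the structure theory of Candela and Szegedy \cite{CS22,CS23} the limit is a function on a compact \textit{nilspace}, a notion due to Antol\'in Camarena and Szegedy \cite{ACS10}. There it has a continuous version, which satisfies the identity everywhere. Since $\Un$ has no small subgroups, this version factors exactly through a nilspace $X$ of finite rank. The stability theorem for nilspace morphisms of \cite{CS22} then allows us to pull it back to the finite groups. This gives a qualitative inverse theorem.

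A power bound requires more, as the limit does not see the rate of convergence. We let the model vary in a finite-dimensional family and rescale the difference between a near-extremiser and the closest member of the family. The main point is that any limit of the rescaled differences is again a function on $X$, and is tangent to the family. It follows that the distance to the family is at most a constant times the defect in the polynomial identity. Inside the family one can apply the \L ojasiewicz inequality. This order of steps is modeled on the finite-dimensional reduction used in geometric analysis, as in \cite{S83}.

\begin{thm}\label{thm:main}(Main Theorem)
Let $n\geq1$ and $k\geq2$. There are constants $C,c>0$, depending only on $n$ and $k$, with the following property. Let $G$ be a finite abelian group, let $\delta\geq0$, and suppose $f:G\to M_n(\mathbb C)$ satisfies:
\begin{enumerate}
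\item $f(x)$ has operator norm at most $1$ for every $x\in G$;
\item $\|f\|_{U^k}^{2^k}\geq1-\delta$.
\end{enumerate}
Then there is a polynomial map $P:G\to\Un$ of degree at most $k-1$ such that
\[
\E_{x\in G}\|f(x)-P(x)\|_2^2\leq C\delta^{c}.
\]
\end{thm}

\begin{rem}
Some comments on the statement are in order.
\begin{enumerate}
\item We write $\|A\|_2=\tr(A^*A)^{1/2}$. No enlargement of the dimension is needed in the conclusion.
\item For $k\geq3$ the constants have to depend on $n$, in contrast with the case studied in \cite{JT24}. A short example is given in Subsection \ref{sub:example}.
\item The proof does not give values for $C$ and $c$, and it does not treat non-abelian groups $G$.
\end{enumerate}
\end{rem}

The same argument describes the exact extremisers. Recall that by Jordan's theorem a finite subgroup of $\Un$ has an abelian subgroup of bounded index. The values of a polynomial map do not form a group, but a similar conclusion holds for them.

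\begin{thm}\label{thm:jordan}
Let $n,d\geq1$. There is a finite family $\mathcal X$ of $d$-step compact nilspaces of finite rank such that every polynomial map $P:G\to\Un$ of degree at most $d$ on a finite abelian group factors as $P=\Phi\circ\varphi$, where $X\in\mathcal X$, $\varphi:G\to X$ is a morphism and $\Phi:X\to\Un$ is a continuous polynomial map of degree at most $d$. In particular there is $m=m(n,d)$ such that for every such $P$,
\[
P(G)\subset Tu_1\cup\dots\cup Tu_m
\]
for some torus $T\subset\Un$ and some $u_1,\dots,u_m\in\Un$.
\end{thm}

Polynomial maps on nilspaces are defined in Definition \ref{def:poly}. Theorem \ref{thm:main} is proven in Section \ref{sec:proof}. Theorem \ref{thm:jordan} and a uniform version of Theorem \ref{thm:main} are deduced in Section \ref{sec:appl}.

\section{Preliminaries.}

For nilspaces we refer to \cite{ACS10,C17a,C17b,GMV19,GMV20}. From now on $n\geq1$ and $k\geq2$ are fixed. We denote by $\un$ the space of skew-Hermitian matrices and put $\Ad(u)A=uAu^{-1}$. For a matrix-valued function on a finite set we write $\|f\|_{L^2}=(\E_x\|f(x)\|_2^2)^{1/2}$.

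\subsection{Products over discrete cubes.}

Let $L$ be a group and $q:\{0,1\}^m\to L$. For $m=0$ let $\sigma_0(q)$ be the only value of $q$. For $m\geq1$ define
\begin{equation}\label{eq:first}
\sigma_m(q)=\sigma_{m-1}(q'),\qquad q'(\omega)=q(1,\omega)q(0,\omega)^{-1}.
\end{equation}
An induction on $m$ gives
\begin{equation}\label{eq:last}
\sigma_m(q)=\sigma_{m-1}(q(\cdot,1))\,\sigma_{m-1}(q(\cdot,0))^{-1}.
\end{equation}
The \textbf{$m$-cubes} of an abelian group $G$ are the maps $\mathbf c(\omega)=x+\omega\cdot h$ with $(x,h)\in G\times G^m$. For $f:G\to\Un$ one has $\sigma_m(f\circ\mathbf c)=\Delta_{h_m}\cdots\Delta_{h_1}f(x)$. When $G$ is finite, the \textbf{defect} of $f$ is
\[
D(f)=\big(\E_{\mathbf c}\|\sigma_k(f\circ\mathbf c)-1\|_2^2\big)^{1/2},
\]
where $\mathbf c$ runs over the $k$-cubes.

The word $\sigma_k(q)$ contains each $q(\omega)$ exactly once, with exponent $\pm1$. Hence the equation $\sigma_k(q)=1$ can be rewritten as $q(\vec0)=\tau(q)$, where $\tau(q)$ is a word containing each $q(\omega)$, $\omega\neq\vec0$, exactly once, with exponent $\pm1$. For unitary $q$,
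\begin{equation}\label{eq:tau}
\|q(\vec0)-\tau(q)\|_2=\|\sigma_k(q)-1\|_2 .
\end{equation}
We extend $\sigma_k$ and $\tau$ from $\Un$ to $M_n(\mathbb C)$ by replacing inverses by adjoints. On contractions both are $1$-Lipschitz in each variable for $\|\cdot\|_2$. In particular
\begin{equation}\label{eq:lip}
|D(f)-D(g)|\leq2^k\|f-g\|_{L^2}.
\end{equation}

We will need the linearization of $\sigma_m$. For $u:\{0,1\}^m\to\Un$ and $\eta:\{0,1\}^m\to\un$ define
\[
\Lambda_m(u;\eta)=\frac{d}{ds}\Big|_{s=0}\sigma_m(e^{s\eta}u)\,\sigma_m(u)^{-1}.
\]
Differentiating \eqref{eq:first} gives
\begin{equation}\label{eq:linrec}
\Lambda_m(u;\eta)=\Lambda_{m-1}(u';\eta'),\qquad
\eta'(\omega)=\eta(1,\omega)-\Ad(u'(\omega))\eta(0,\omega).
\end{equation}
Therefore
\begin{equation}\label{eq:linform}
\Lambda_m(u;\eta)=\sum_{\omega\in\{0,1\}^m}(-1)^{m-|\omega|}\Ad(w_\omega(u))\eta(\omega),
\end{equation}
where each $w_\omega(u)$ is a word in the values of $u$, and $w_\omega(u)=1$ if $u$ is constant.

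\subsection{Nilspaces.}

A \textbf{nilspace} is a set $X$ with sets of cubes $C^m(X)\subset X^{\{0,1\}^m}$, $m\geq0$, subject to three axioms. Cubes are preserved under composition with morphisms of discrete cubes. Every pair of points is a $1$-cube. Every \textbf{corner}, that is, every map $\{0,1\}^m\setminus\{\vec1\}\to X$ whose restrictions to the faces $\{\omega_j=0\}$ are cubes, can be completed to a cube. The nilspace is \textbf{$d$-step} if the completion is unique for $m=d+1$. It is \textbf{compact} if $X$ is a compact metric space and the sets $C^m(X)$ are closed. A \textbf{morphism} is a map sending cubes to cubes. A morphism $p$ is a \textbf{fibration} if, for every corner, every completion of its image under $p$ is the image of a completion of the corner. Note that a fibre of a fibration, equipped with the cubes contained in it, is a nilspace.

\begin{fact}\label{fact:ext}(\cite[Lemma 3.1.5]{C17a})
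Let $X$ be a nilspace. A map from $\{\omega_m=0\}\cup\{\omega_{m+1}=0\}\subset\{0,1\}^{m+1}$ to $X$ which is a cube on each of these two faces extends to an $(m+1)$-cube.
\end{fact}

\subsection{Haar measures on cubes.}

\begin{fact}\label{fact:haar}(\cite[Section 2.2]{C17b}, \cite[Proposition 3.6]{CS23})
Let $X$ be a compact nilspace of finite step. Each $C^m(X)$ carries a Borel probability measure $\mu^{[m]}$, its \textbf{Haar measure}. Write $\mu=\mu^{[0]}$. The following hold.
\begin{enumerate}
\item The measures $\mu^{[m]}$ have full support and are preserved by continuous fibrations.
\item One has $\mu^{[1]}=\mu\times\mu$. Composition with an injective morphism $\{0,1\}^\ell\to\{0,1\}^m$ maps $\mu^{[m]}$ to $\mu^{[\ell]}$.
\item The restrictions of a $\mu^{[m]}$-random cube to two adjacent faces of codimension one are conditionally independent given its restriction to their intersection.
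\item The measure $\mu^{[m]}$ has a weak-$*$ continuous disintegration $\{\mu^{[m]}_x\}_{x\in X}$ with respect to $q\mapsto q(\vec0)$.
\end{enumerate}
\end{fact}

We record two consequences. First, for $\omega\neq\vec0$ and \emph{every} $x\in X$, the law of $q(\omega)$ under $\mu_x^{[m]}$ is $\mu$. This holds for almost every $x$ by (2), and then for all $x$ by (1) and (4).

Second, for $A\subset\{1,\dots,m\}$ let $\mathcal F_A$ be the $\sigma$-algebra generated by the values $q(\omega)$ with $\omega$ supported in $A$. Then
\begin{equation}\label{eq:ci}
\mathcal F_A\text{ and }\mathcal F_B\text{ are conditionally independent given }\mathcal F_{A\cap B}.
\end{equation}
If $|A\setminus B|\leq1$ and $|B\setminus A|\leq1$, this is trivial or follows from (2) and (3). Otherwise we may assume $|B\setminus A|\geq2$. Let $B'$ be obtained from $B$ by removing one element of $B\setminus A$. By induction on $|A\triangle B|$, \eqref{eq:ci} holds for the pairs $(A\cup B',B)$ and $(A,B')$. So for bounded $\mathcal F_A$-measurable $g$ we get $\E(g|\mathcal F_B)=\E(g|\mathcal F_{B'})=\E(g|\mathcal F_{A\cap B})$.

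\subsection{Finite rank and translations.}

A compact nilspace of finite step has \textbf{finite rank} if its structure groups are Lie groups. We use this notion only through Facts \ref{fact:limit} and \ref{fact:trans} and Theorem \ref{thm:stab}.

\begin{fact}\label{fact:limit}(\cite{ACS10}, \cite[Theorem 2.6.1 and Section 2.7]{C17b}; see also \cite{GMV20})
Every $d$-step compact nilspace $X$ is the inverse limit of a sequence of $d$-step compact nilspaces $Y_j$ of finite rank, and the maps $p_j:X\to Y_j$ are continuous fibrations. Up to isomorphism there are only countably many compact nilspaces of finite rank.
\end{fact}

A \textbf{translation} of a compact nilspace $X$ is a homeomorphism $t$ such that applying $t$ to a face of codimension one of any cube yields a cube. In particular, for $q\in C^{m-1}(X)$ the map
\[
[q,tq]:(\omega_1,\omega)\mapsto t^{\omega_1}q(\omega)
\]
is an $m$-cube.

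\begin{fact}\label{fact:trans}(\cite{ACS10}, \cite[Lemma 2.5.3 and Section 2.9]{C17b}; see also \cite{GMV19})
A compact nilspace $X$ of finite rank is a manifold, and so has finitely many connected components. Its translations, with the uniform topology, form a nilpotent Lie group. The orbits of the identity component $\Theta$ of this group are the connected components of $X$.
\end{fact}

\subsection{Ultraproducts.}

Fix a non-principal ultrafilter $\UU$ on $\mathbb N$. All limits in $i$, and the symbols $o(\cdot)$ and $O(\cdot)$, are taken along $\UU$. The phrase \textbf{for most $i$} means for all $i$ in some member of $\UU$.

Let $G_i$ be finite abelian groups and let $\G$ be their ultraproduct. Each $\G^{m+1}$, which parametrizes the $m$-cubes of $\G$, carries the Loeb measure obtained from the uniform measures. A sequence of maps from $G_i$ to a compact metric space has a measurable ultralimit on $\G$. Conversely, every measurable map from $\G$ to a compact metric space agrees almost everywhere with such an ultralimit. The integral of the ultralimit of a uniformly bounded sequence is the limit of the averages. Fubini's theorem holds for Loeb measures, and the scalar Gowers--Cauchy--Schwarz inequality passes to the limit. See \cite[Section 2]{CS22} and \cite{Sz12}.

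\begin{defn}
Let $X$ be a compact nilspace of finite step. A measurable map $\gamma:\G\to X$ is \textbf{equidistributed} if for every $m$, and a Loeb-random $m$-cube $\mathbf c$ of $\G$, the law of $\gamma\circ\mathbf c$ is $\mu^{[m]}$.
\end{defn}

We rely on two theorems of Candela and Szegedy. The first is the ultraproduct form of their regularity theorem, which goes back to \cite{Sz12}.

\begin{thm}\label{thm:structure}(\cite[Sections 3 and 5]{CS22}, \cite[Theorem 4.2]{CS23})
Let $g_1,\dots,g_r:\G\to\mathbb C$ be bounded and measurable. There are a $(k-1)$-step compact nilspace $X$ and an equidistributed map $\gamma:\G\to X$ such that $\|g_j-\E(g_j|\gamma)\|_{U^k}=0$ for every $j$.
\end{thm}

\begin{thm}\label{thm:stab}(\cite[Section 4]{CS22})
Let $X$ be a $(k-1)$-step compact nilspace of finite rank with a compatible metric $d_X$. For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $G$ be a finite abelian group and let $\psi:G\to X$. Suppose that for a proportion at least $1-\delta$ of the $k$-cubes $\mathbf c$ of $G$, the map $\psi\circ\mathbf c$ is within $\delta$, at every vertex, of a cube of $X$. Then there is a morphism $\varphi:G\to X$ with $\E_xd_X(\psi(x),\varphi(x))\leq\epsilon$.
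\end{thm}

\section{Polynomial maps on nilspaces.}

\begin{defn}\label{def:poly}
Let $X$ be a nilspace and $L$ a group. A map $\Phi:X\to L$ is \textbf{polynomial of degree at most $d$} if $\sigma_{d+1}(\Phi\circ q)=1$ for all $q\in C^{d+1}(X)$.
\end{defn}

For an abelian group this is Leibman's definition. If $\varphi:G\to X$ is a morphism and $\Phi$ is polynomial of degree at most $d$, then so is $\Phi\circ\varphi$.

\subsection{Automatic continuity.}

The following lemma uses the averaging over rooted cubes familiar from \cite{ACS10,C17b}.

\begin{lem}\label{lem:cont}
Let $X$ be a compact nilspace of finite step, $B\subset M_n(\mathbb C)$ a closed ball and $H:C^k(X)\times B^{2^k-1}\to M_n(\mathbb C)$ a continuous map. Suppose a Borel map $g:X\to B$ satisfies
\[
g(q(\vec0))=H\big(q,(g(q(\omega)))_{\omega\neq\vec0}\big)\quad\text{for $\mu^{[k]}$-a.e. }q.
\]
Then $g$ agrees $\mu$-a.e.\ with a continuous map, which satisfies this identity for all $q\in C^k(X)$.
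\end{lem}

\begin{proof}
For a Borel map $g':X\to B$ put
\[
I(g')(x)=\int H\big(q,(g'(q(\omega)))_{\omega\neq\vec0}\big)\,d\mu_x^{[k]}(q).
\]
If $g'$ is continuous then so is $I(g')$, by Fact \ref{fact:haar}(4). Choose continuous $g_j:X\to B$ converging to $g$ in measure. The map $H$ is bounded and uniformly continuous, and each $q(\omega)$, $\omega\ne\vec0$, has law $\mu$ under every $\mu_x^{[k]}$. Hence $I(g_j)\to I(g)$ uniformly, and $I(g)$ is continuous. By assumption $I(g)=g$ almost everywhere. Since $\mu$ and $\mu^{[k]}$ have full support, $I(g)$ takes values in $B$ and satisfies the identity everywhere.
\end{proof}

\subsection{Polynomial maps of small oscillation.}

\begin{lem}\label{lem:nss}
Let $L$ be a Lie group and $d\geq0$. There is a neighbourhood $V$ of the identity with the following property. If $Y$ is a nilspace and $\Phi:Y\to L$ is polynomial of degree at most $d$, with $\Phi(y)\Phi(y')^{-1}\in V$ for all $y,y'\in Y$, then $\Phi$ is constant.
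\end{lem}

\begin{proof}
Choose $V$ symmetric and such that $V^{2^d}$ contains no non-trivial subgroup. By \eqref{eq:first}, $\sigma_m(\Phi\circ q)\in V^{2^{m-1}}$ for every $m\geq1$ and every map $q:\{0,1\}^m\to Y$.

Let $1\leq m\leq d$ and suppose that $\Phi$ has degree at most $m$. We show that it has degree at most $m-1$. Let $q\in C^m(Y)$ and $g=\sigma_m(\Phi\circ q)$. Write $q=(q_0,q_1)$ according to the last coordinate. Suppose that a cube $(q_{j-1},q_j)$ has been constructed. By Fact \ref{fact:ext} there is an $(m+1)$-cube which equals $(q_{j-1},q_j)$ on each of the faces $\{\omega_m=0\}$ and $\{\omega_{m+1}=0\}$. Its face $\{\omega_{m+1}=1\}$ is a cube of the form $(q_j,q_{j+1})$. By \eqref{eq:last} and induction on $j$,
\[
\sigma_{m-1}(\Phi\circ q_{j+1})\sigma_{m-1}(\Phi\circ q_j)^{-1}
=\sigma_{m-1}(\Phi\circ q_{j})\sigma_{m-1}(\Phi\circ q_{j-1})^{-1}=g .
\]
Thus $g^j=\sigma_m(\Phi\circ(q_0,q_j))\in V^{2^d}$ for all $j\geq1$. As $V$ is symmetric, $g=1$.

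It follows that $\Phi$ has degree at most $0$. Every pair of points is a $1$-cube, so $\Phi$ is constant.
\end{proof}

\begin{cor}\label{cor:real}
A bounded polynomial map from a nilspace to a finite-dimensional real vector space is constant.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:nss} to a small non-zero multiple of the map.
\end{proof}

\begin{cor}\label{cor:rank}
Let $X$ and $p_j:X\to Y_j$ be as in Fact \ref{fact:limit}, and let $\Phi:X\to\Un$ be a continuous polynomial map of degree at most $k-1$. Then $\Phi=\Phi_j\circ p_j$ for some $j$ and some continuous polynomial map $\Phi_j:Y_j\to\Un$ of degree at most $k-1$.
\end{cor}

\begin{proof}
Let $V$ be given by Lemma \ref{lem:nss}. The closed sets $\{(y,y'):p_j(y)=p_j(y')\}$ decrease to the diagonal. By compactness there is $j$ such that $\Phi(y)\Phi(y')^{-1}\in V$ whenever $p_j(y)=p_j(y')$. The fibres of $p_j$ are nilspaces, so $\Phi$ is constant on each of them. By Fact \ref{fact:haar}(1), $p_j$ maps $C^m(X)$ onto $C^m(Y_j)$ for every $m$. Hence the induced map $\Phi_j$ is defined on all of $Y_j$, is continuous, and is polynomial of degree at most $k-1$.
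\end{proof}

\begin{cor}\label{cor:torus}
Let $X$ be a compact nilspace of finite rank and $\Phi:X\to\Un$ a continuous polynomial map of degree at most $k-1$. There is a continuous homomorphism $\kappa:\Theta\to\Un$ such that
\[
\Phi(tx)=\kappa(t)\Phi(x)\qquad(t\in\Theta,\ x\in X).
\]
The closure of $\kappa(\Theta)$ is a torus.
\end{cor}

\begin{proof}
Put $\Phi^t(x)=\Phi(tx)\Phi(x)^{-1}$. For $q\in C^{k-1}(X)$, \eqref{eq:first} gives $\sigma_{k-1}(\Phi^t\circ q)=\sigma_k(\Phi\circ[q,tq])=1$. Thus $\Phi^t$ is polynomial. If $t$ is close to the identity then $\Phi^t$ is uniformly close to $1$, and so it is constant by Lemma \ref{lem:nss}. The $t\in\Theta$ for which $\Phi^t$ is constant form a subgroup. This subgroup is open, hence equal to $\Theta$. The constant $\kappa(t)$ depends continuously and multiplicatively on $t$. Finally, the closure of $\kappa(\Theta)$ is a compact connected nilpotent Lie group, and such a group is a torus.
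\end{proof}

\subsection{Nilspace models for sequences of small defect.}

\begin{prop}\label{prop:model}
Let $G_i$ be finite abelian groups and let $f_i:G_i\to\Un$ satisfy $D(f_i)\to0$. There are a $(k-1)$-step compact nilspace $X$ of finite rank, a continuous polynomial map $\Phi:X\to\Un$ of degree at most $k-1$, and morphisms $\varphi_i:G_i\to X$, such that the ultralimit of $\varphi_i$ is equidistributed and $\|f_i-\Phi\circ\varphi_i\|_{L^2}\to0$.
\end{prop}

\begin{proof}
Let $F:\G\to\Un$ be the ultralimit of $f_i$. Then $F(\mathbf c(\vec0))=\tau(F\circ\mathbf c)$ for almost every $k$-cube $\mathbf c$. Apply Theorem \ref{thm:structure} to the entries of $F$ to get $\gamma:\G\to X$, and put $\xi=F-\E(F|\gamma)$. Then
\[
\int\|\xi\|_2^2=\int\tr(\xi^*F)=\int\tr\big(\xi(\mathbf c(\vec0))^*\,\tau(F\circ\mathbf c)\big)\,d\mathbf c .
\]
Written out in matrix entries, the last integral is a linear combination of scalar Gowers inner products of bounded functions. Each of them has the conjugate of an entry of $\xi$ at the vertex $\vec0$, and so vanishes by the Gowers--Cauchy--Schwarz inequality. Hence $F=\Phi\circ\gamma$ almost everywhere, for a Borel map $\Phi:X\to\Un$.

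By equidistribution, $\Phi(q(\vec0))=\tau(\Phi\circ q)$ for $\mu^{[k]}$-a.e.\ $q$. By Lemma \ref{lem:cont} we may assume that $\Phi$ is continuous and that this identity always holds. The values of $\Phi$ remain unitary since $\mu$ has full support. Thus $\Phi$ is polynomial of degree at most $k-1$. Replace $X,\Phi,\gamma$ by $Y_j,\Phi_j,p_j\circ\gamma$ from Corollary \ref{cor:rank}. Then $X$ has finite rank, and $\gamma$ is still equidistributed by Fact \ref{fact:haar}(1).

Choose $\psi_i:G_i\to X$ with ultralimit $\gamma$ almost everywhere. Since $\gamma\circ\mathbf c$ is almost surely a cube, for each $\delta>0$ the hypothesis of Theorem \ref{thm:stab} holds for most $i$. Let $\varphi_i:G_i\to X$ be a morphism minimizing $\E_xd_X(\psi_i(x),\varphi_i(x))$; the morphisms form a non-empty compact set. By Theorem \ref{thm:stab} the minima tend to $0$. So the ultralimit of $\varphi_i$ equals $\gamma$ almost everywhere, and that of $\Phi\circ\varphi_i$ equals $F$ almost everywhere.
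\end{proof}

\section{Proof of the main theorem.}\label{sec:proof}

Most of this section is devoted to Proposition \ref{prop:reduction}. Theorem \ref{thm:main} is derived from it in Subsection \ref{sub:end}.

\subsection{A finite-dimensional family of maps.}

Let $f_i,X,\Phi,\varphi_i$ be as in Proposition \ref{prop:model}, let $\gamma$ be the ultralimit of $\varphi_i$, and let $\kappa$ be given by Corollary \ref{cor:torus}. Constants in this section may depend on these data but not on $i$.

Let $X_1,\dots,X_m$ be the connected components of $X$. For $\theta=(a,b_1,\dots,b_m)\in\Un^{m+1}$ define
\[
\Phi_\theta(x)=a\,\Phi(x)\,b_j\quad(x\in X_j),\qquad
S_\theta(q)=\sigma_k(\Phi_\theta\circ q)-1\quad(q\in C^k(X)).
\]
The map $\Phi_\theta$ is continuous. It is polynomial of degree at most $k-1$ exactly when $S_\theta=0$, which need not be the case. However, $\Phi_\theta(tx)\Phi_\theta(x)^{-1}=a\kappa(t)a^{-1}$ does not depend on $x$. Since $k\geq2$, \eqref{eq:first} gives
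\begin{equation}\label{eq:Svanish}
S_\theta([q,tq])=0\qquad(q\in C^{k-1}(X),\ t\in\Theta).
\end{equation}
Write $\|S\|_\infty=\sup_q\|S(q)\|_2$.

\begin{lem}\label{lem:norms}
All $S_\theta$ lie in one finite-dimensional space $\mathcal S$ of continuous maps $C^k(X)\to M_n(\mathbb C)$. There is $C_1$ such that for most $i$ the inequality
\[
\|S_\theta\|_\infty\leq C_1D(\Phi_\theta\circ\varphi_i)
\]
holds for all $\theta$ simultaneously.
\end{lem}

\begin{proof}
Each entry of $S_\theta$ is a linear combination of $1$ and of the products $\prod_\omega e_\omega(q(\omega))$, where each $e_\omega$ is an entry of some $1_{X_j}\Phi$ or the conjugate of such an entry. This proves the first claim. By equidistribution, the quadratic forms $S\mapsto\E_{\mathbf c}\|S(\varphi_i\circ\mathbf c)\|_2^2$ on $\mathcal S$ converge to $S\mapsto\int\|S\|_2^2\,d\mu^{[k]}$. The limit is positive definite because $\mu^{[k]}$ has full support. The second claim follows since $\mathcal S$ is finite-dimensional.
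\end{proof}

Choose $\theta_i$ minimizing $\|f_i-\Phi_\theta\circ\varphi_i\|_{L^2}$ and put
\[
Q_i=\Phi_{\theta_i}\circ\varphi_i,\qquad\epsilon_i=\|f_i-Q_i\|_{L^2}.
\]
Then $\epsilon_i\to0$, and the ultralimit of $Q_i$ equals $\Phi\circ\gamma$ almost everywhere. By Lemma \ref{lem:norms} and \eqref{eq:lip}, for most $i$,
\begin{equation}\label{eq:Sbound}
\|S_{\theta_i}\|_\infty\leq C_1\big(D(f_i)+2^k\epsilon_i\big).
\end{equation}

\begin{prop}\label{prop:reduction}
There is $C_2$ such that $\epsilon_i\leq C_2D(f_i)$ and $\|S_{\theta_i}\|_\infty\leq C_2D(f_i)$ for most $i$.
\end{prop}

By \eqref{eq:Sbound} it is enough to prove the first inequality. In Subsections \ref{sub:lin}--\ref{sub:tangent} we assume that it fails for every $C_2$. That is,
\begin{equation}\label{eq:contra}
\epsilon_i>0\text{ for most }i,\qquad D(f_i)=o(\epsilon_i).
\end{equation}

\subsection{The rescaled differences satisfy a linear equation.}\label{sub:lin}

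\begin{lem}\label{lem:eta}
There are uniformly bounded maps $\eta_i:G_i\to\un$ such that
\begin{equation}\label{eq:expansion}
\|f_i-e^{\epsilon_i\eta_i}Q_i\|_{L^2}=o(\epsilon_i).
\end{equation}
\end{lem}

\begin{proof}
For $g:G_i\to\Un$ let $\tilde g(x)$ be the average of $\tau(g\circ\mathbf c)$ over the $k$-cubes with $\mathbf c(\vec0)=x$. The values of $\tilde g$ are contractions. By \eqref{eq:tau},
\[
\|f_i-\tilde f_i\|_{L^2}\leq D(f_i)=o(\epsilon_i).
\]
Since $\varphi_i$ is a morphism, \eqref{eq:tau} and \eqref{eq:Sbound} give
\[
\|Q_i(x)-\tilde Q_i(x)\|_2\leq\|S_{\theta_i}\|_\infty=O(\epsilon_i)\quad\text{for every }x .
\]
Each vertex other than $\vec0$ of a random cube rooted at $x$ is uniformly distributed. Therefore
\[
\|\tilde f_i(x)-\tilde Q_i(x)\|_2\leq2^k\epsilon_i\quad\text{for every }x .
\]
Thus $\tilde f_i=(1+\epsilon_iA_i)Q_i$, with $A_i$ uniformly bounded for most $i$. As $f_i$ is unitary, $\|\tilde f_i\tilde f_i^*-1\|_{L^2}\leq2\|f_i-\tilde f_i\|_{L^2}=o(\epsilon_i)$. Hence $\|A_i+A_i^*\|_{L^2}\to0$. Take $\eta_i=\frac12(A_i-A_i^*)$ for these $i$, and $\eta_i=0$ for the others.
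\end{proof}

Let $\eta:\G\to\un$ be the ultralimit of $\eta_i$. By \eqref{eq:Sbound} and \eqref{eq:contra} the elements $S_{\theta_i}/\epsilon_i$ of $\mathcal S$ are bounded for most $i$, so they converge uniformly to some $R\in\mathcal S$. By \eqref{eq:Svanish},
\begin{equation}\label{eq:Rvanish}
R([q,tq])=0\qquad(q\in C^{k-1}(X),\ t\in\Theta).
\end{equation}
In particular $R$ vanishes on constant cubes.

\begin{lem}\label{lem:linear}
For almost every $k$-cube $\mathbf c$ of $\G$,
\begin{equation}\label{eq:linear}
\Lambda_k(\Phi\circ\gamma\circ\mathbf c;\eta\circ\mathbf c)+R(\gamma\circ\mathbf c)=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $g_i=e^{\epsilon_i\eta_i}Q_i$. By \eqref{eq:lip}, \eqref{eq:contra} and \eqref{eq:expansion}, $D(g_i)=o(\epsilon_i)$. By Taylor's formula, uniformly in $\mathbf c$,
\begin{align*}
\sigma_k(g_i\circ\mathbf c)
&=\big(1+\epsilon_i\Lambda_k(Q_i\circ\mathbf c;\eta_i\circ\mathbf c)\big)\big(1+S_{\theta_i}(\varphi_i\circ\mathbf c)\big)+O(\epsilon_i^2)\\
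&=1+\epsilon_i\Lambda_k(Q_i\circ\mathbf c;\eta_i\circ\mathbf c)+S_{\theta_i}(\varphi_i\circ\mathbf c)+O(\epsilon_i^2).
\end{align*}
Subtract $1$, divide by $\epsilon_i$ and pass to the ultralimit.
\end{proof}

\subsection{The limit $\eta$ is a function on $X$.}

The nilspace $X$ was chosen before $\eta$ was defined, so it is not clear that $\eta$ is measurable with respect to $\gamma$. We prove this by looking at cubes of large dimension on which $\gamma$ is nearly constant. First we need to know what such a condition says about an edge of the cube.

\begin{lem}\label{lem:edge}
Let $N\geq2$ and let $g:X^{\{0,1\}^N}\to\mathbb R$ be bounded and Borel. There is a bounded Borel function $w:X^2\to\mathbb R$ such that, with $\mathbf c(\omega)=x+\omega\cdot h$,
\[
\int g(\gamma\circ\mathbf c)\,d(h_2,\dots,h_N)=w(\gamma(x),\gamma(x+h_1))\quad\text{for a.e. }(x,h_1)\in\G^2 .
\]
\end{lem}

\begin{proof}
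Let $w$ be the conditional expectation of $g$ under $\mu^{[N]}$ given the edge $(q(\vec0),q(e_1))$, where $e_1=(1,0,\dots,0)$. Denote the left and right sides of the claimed identity by $u$ and $u'$. Equidistribution gives $\int uu'=\int(u')^2=\int w^2\,d\mu^{[1]}$.

Let $A=\{1,\dots,N\}$ and $B=\{1,N+1,\dots,2N-1\}$. By Fubini's theorem, $\int u^2$ is the integral, over the $(2N-1)$-cubes $\mathbf c$ of $\G$, of the product of the values of $g$ on the two faces of $\gamma\circ\mathbf c$ spanned by $A$ and by $B$. By equidistribution and \eqref{eq:ci} this also equals $\int w^2\,d\mu^{[1]}$. Hence $\int(u-u')^2=0$.
\end{proof}

\begin{lem}\label{lem:meas}
There is a continuous map $\Psi:X\to\un$ such that $\eta=\Psi\circ\gamma$ almost everywhere and
\begin{equation}\label{eq:linearX}
\Lambda_k(\Phi\circ q;\Psi\circ q)+R(q)=0\qquad\text{for all }q\in C^k(X).
\end{equation}
\end{lem}

\begin{proof}
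Let $M=\sup\|\eta\|_2$ and $\xi=\eta-\E(\eta|\gamma)$. Let $v:X\to[0,\infty)$ be a Borel function with $v\circ\gamma=\E(\|\xi\|_2^2\,|\,\gamma)$. We claim that $v=0$ almost everywhere. Suppose instead that $\mu\{v\geq\lambda\}>0$ for some $\lambda>0$. Choose first $N\geq k$ and then $\rho>0$ such that
\begin{equation}\label{eq:choice}
2\lambda N>4kM^2+1,\qquad 4N2^N\rho^2\leq1 .
\end{equation}
The maps $\Phi$ and $R$ are uniformly continuous and $R$ vanishes on constant cubes. Hence by \eqref{eq:linform} there is $r>0$ with the following property: if $\mathbf c$ satisfies \eqref{eq:linear} and $\gamma\circ\mathbf c$ is a cube of diameter less than $r$, then
\begin{equation}\label{eq:small}
\Big\|\sum_{\omega\in\{0,1\}^k}(-1)^{|\omega|}\eta(\mathbf c(\omega))\Big\|_2\leq\rho .
\end{equation}
Choose a Borel set $W\subset\{v\geq\lambda\}$ of positive measure and diameter less than $r$. Let $\Omega$ be the set of $N$-cubes $\mathbf c$ of $\G$ such that $\gamma\circ\mathbf c$ takes all its values in $W$. Its measure $p$ satisfies
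\[
p=\|1_W\circ\gamma\|_{U^N}^{2^N}\geq\mu(W)^{2^N}>0 .
\]
For an $N$-cube $\mathbf c$ put $\zeta=\eta\circ\mathbf c$ and
\[
J(\mathbf c)=\sum_{j=1}^N\E_{\omega\in\{0,1\}^N}\|\zeta(\omega)-\zeta(\omega^{(j)})\|_2^2,
\]
where $\omega^{(j)}$ is $\omega$ with its $j$-th coordinate changed. We estimate $J$ on $\Omega$ from both sides.

\emph{Upper bound.} For almost every $\mathbf c\in\Omega$, all $k$-dimensional faces of $\mathbf c$ satisfy \eqref{eq:small}. For $A\subset\{1,\dots,N\}$ let $\hat\zeta(A)=\E_\omega(-1)^{\sum_{j\in A}\omega_j}\zeta(\omega)$. If $|A|\geq k$, sum first over $k$ coordinates belonging to $A$. This shows that $\|\hat\zeta(A)\|_2\leq\rho$. By Parseval's identity,
\[
J(\mathbf c)=4\sum_A|A|\,\|\hat\zeta(A)\|_2^2\leq4kM^2+4N2^N\rho^2\leq4kM^2+1 .
\]

\emph{Lower bound.} Apply Lemma \ref{lem:edge} to the indicator function of $W^{\{0,1\}^N}$. We may take $w$ non-negative and supported on $W^2$, and $\int w\,d\mu^{[1]}=p$. Let $x,y$ be independent points of $\G$. Given $\gamma(x)$ and $\gamma(y)$, the variables $\xi(x)$ and $\xi(y)$ are independent and have mean zero. Therefore
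\begin{align*}
\int_\Omega\|\eta(\mathbf c(\vec0))-\eta(\mathbf c(e_1))\|_2^2\,d\mathbf c
&=\int w(\gamma(x),\gamma(y))\,\|\eta(x)-\eta(y)\|_2^2\,d(x,y)\\
&\geq\int w(\gamma(x),\gamma(y))\,\big(v(\gamma(x))+v(\gamma(y))\big)\,d(x,y)\\
&\geq2\lambda p .
\end{align*}
The automorphisms of $\{0,1\}^N$ preserve $\Omega$ and the Loeb measure, and act transitively on edges. So the same bound holds for every edge, and $\int_\Omega J\geq2\lambda Np$.

The two bounds contradict \eqref{eq:choice}. Thus $\eta=\Psi\circ\gamma$ almost everywhere, for a bounded Borel map $\Psi:X\to\un$. By Lemma \ref{lem:linear} and equidistribution, the identity in \eqref{eq:linearX} holds for almost every $q$. By \eqref{eq:linform} it can be solved for $\Psi(q(\vec0))$, and it then takes the form required in Lemma \ref{lem:cont}. That lemma completes the proof.
\end{proof}

\subsection{The limit $\eta$ is tangent to the family.}\label{sub:tangent}

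\begin{lem}\label{lem:tangent}
There are $\alpha,\beta_1,\dots,\beta_m\in\un$ such that
\[
\Psi(x)=\alpha+\Ad(\Phi(x))\beta_j\qquad(x\in X_j).
\]
\end{lem}

\begin{proof}
Fix $t\in\Theta$ and let $z_t(x)=\Psi(tx)-\Ad(\kappa(t))\Psi(x)$. Apply \eqref{eq:linearX} to $[q,tq]$, where $q\in C^{k-1}(X)$. The term $R$ vanishes by \eqref{eq:Rvanish}. In \eqref{eq:linrec} the map $u'$ is the constant $\kappa(t)$, and $\eta'=z_t\circ q$. So \eqref{eq:linform} gives
\[
\sum_{\omega\in\{0,1\}^{k-1}}(-1)^{|\omega|}z_t(q(\omega))=0 .
\]
By Corollary \ref{cor:real}, $z_t$ is constant.

The affine isometry $y\mapsto\Ad(\kappa(t))y+z_t$ of $\un$ therefore sends $\Psi(x)$ to $\Psi(tx)$, and so maps the compact set $\Psi(X)$ onto itself. It must fix the centre $\alpha$ of the smallest closed ball containing $\Psi(X)$. Hence
\[
\Psi(tx)-\alpha=\Ad(\kappa(t))(\Psi(x)-\alpha)\qquad(t\in\Theta,\ x\in X).
\]
Since $\Phi(tx)=\kappa(t)\Phi(x)$, the map $x\mapsto\Ad(\Phi(x)^{-1})(\Psi(x)-\alpha)$ is $\Theta$-invariant. By Fact \ref{fact:trans} it is constant on each $X_j$.
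\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
Let $\beta:X\to\un$ be the continuous map equal to $\beta_j$ on $X_j$. Put
\[
Q_i'=e^{\epsilon_i\alpha}\,Q_i\,e^{\epsilon_i\beta\circ\varphi_i}.
\]
Then $Q_i'=\Phi_{\theta_i'}\circ\varphi_i$ for some $\theta_i'\in\Un^{m+1}$. By \eqref{eq:expansion},
\[
\|f_i-Q_i'\|_{L^2}\leq\epsilon_i\big\|\eta_i-\alpha-\Ad(Q_i)(\beta\circ\varphi_i)\big\|_{L^2}+o(\epsilon_i).
\]
The functions inside the norm on the right are uniformly bounded. By Lemmas \ref{lem:meas} and \ref{lem:tangent} their ultralimit vanishes almost everywhere. So $\|f_i-Q_i'\|_{L^2}=o(\epsilon_i)$. As $\epsilon_i>0$ for most $i$, this contradicts the choice of $\theta_i$. Hence \eqref{eq:contra} is impossible.
\end{proof}

\subsection{The distance to polynomial maps obeys a power bound.}\label{sub:end}

Let $\mathcal P(G)$ be the set of polynomial maps $G\to\Un$ of degree at most $k-1$. It is compact and non-empty. Distances to it are measured in $\|\cdot\|_{L^2}$.

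\begin{thm}\label{thm:unitary}
There are $C,c>0$, depending only on $n$ and $k$, such that
\[
\dist(f,\mathcal P(G))\leq C\,D(f)^c
\]
for every finite abelian group $G$ and every $f:G\to\Un$.
\end{thm}

\begin{proof}
Otherwise there are $f_i:G_i\to\Un$ with
\begin{equation}\label{eq:bad}
\dist(f_i,\mathcal P(G_i))>i\,D(f_i)^{1/i}\qquad\text{for all }i .
\end{equation}
The left side is at most $2$, so $D(f_i)\to0$, and Propositions \ref{prop:model} and \ref{prop:reduction} apply.

The function $\mathcal E(\theta)=\int\|S_\theta\|_2^2\,d\mu^{[k]}$ is a polynomial in the real and imaginary parts of the entries of $\theta$. Its zero set $Z\subset\Un^{m+1}$ contains $(1,\dots,1)$. Since $\mu^{[k]}$ has full support, $\Phi_\theta$ is polynomial of degree at most $k-1$ for every $\theta\in Z$. The \L ojasiewicz inequality on the compact algebraic set $\Un^{m+1}$ \cite[Corollary 2.6.7]{BCR98} provides $C_3,c_3>0$ with
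\[
\dist(\theta,Z)\leq C_3\,\mathcal E(\theta)^{c_3}\qquad(\theta\in\Un^{m+1}).
\]
Let $\theta_i^\circ\in Z$ be a point closest to $\theta_i$. Then $P_i=\Phi_{\theta_i^\circ}\circ\varphi_i$ belongs to $\mathcal P(G_i)$. The map $\theta\mapsto\Phi_\theta$ is Lipschitz for the uniform norm. By Proposition \ref{prop:reduction},
\[
\|f_i-P_i\|_{L^2}\leq\epsilon_i+O\big(\mathcal E(\theta_i)^{c_3}\big)=O\big(D(f_i)+D(f_i)^{2c_3}\big).
\]
This contradicts \eqref{eq:bad} for most $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $f(x)=u(x)|f(x)|$ with $u(x)$ unitary. The matrix $\sigma_k(f\circ\mathbf c)$ is a product of contractions, one of which is $f(\mathbf c(\vec0))$ or its adjoint. So its trace has modulus at most $\tr|f(\mathbf c(\vec0))|$. Thus $\E\tr|f|\geq1-\delta$, and
\[
\|f-u\|_{L^2}^2=\E\tr\big((1-|f|)^2\big)\leq\E\tr(1-|f|)\leq\delta .
\]
Moreover $\E_{\mathbf c}\|\sigma_k(f\circ\mathbf c)-1\|_2^2\leq2-2\|f\|_{U^k}^{2^k}\leq2\delta$. By the Lipschitz property of $\sigma_k$, $D(u)\leq(2+2^k)\sqrt\delta$. We may assume $\delta\leq1$, and the result follows by applying Theorem \ref{thm:unitary} to $u$.
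\end{proof}

\section{Consequences and an example.}\label{sec:appl}

\subsection{A Jordan theorem for polynomial maps.}

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
Let $k=d+1$. Using Fact \ref{fact:limit}, enumerate the $d$-step compact nilspaces of finite rank. If the first claim fails, then for each $i$ there is $f_i\in\mathcal P(G_i)$ with no factorization of the required kind through any of the first $i$ nilspaces. Here $D(f_i)=0$. So Proposition \ref{prop:reduction} gives $f_i=\Phi_{\theta_i}\circ\varphi_i$ and $S_{\theta_i}=0$ for most $i$. These are factorizations of infinitely many $f_i$ through a single nilspace $X$, a contradiction.

Now let $P=\Phi\circ\varphi$ with $X\in\mathcal X$, and let $T$ be the torus given by Corollary \ref{cor:torus}. By Fact \ref{fact:trans}, $\Phi$ maps the connected component of $x\in X$ into $T\Phi(x)$. Hence we may take for $m$ the largest number of connected components of a member of $\mathcal X$.
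\end{proof}

\subsection{Uniform stability.}

Uniformly approximate polynomial maps on perfect groups are studied in \cite{JT24}. On finite abelian groups we obtain the following higher degree counterpart, in fixed dimension, of Kazhdan's theorem \cite{K82}.

\begin{cor}
There are $C,c>0$, depending only on $n$ and $k$, with the following property. Let $G$ be a finite abelian group and let $f:G\to\Un$ satisfy $\|\Delta_{h_k}\cdots\Delta_{h_1}f(x)-1\|_2\leq\delta$ for all $x,h_1,\dots,h_k$. Then there is $P\in\mathcal P(G)$ with $\|f(x)-P(x)\|_2\leq C\delta^c$ for all $x\in G$.
\end{cor}

\begin{proof}
We may assume $\delta\leq1$. Let $P\in\mathcal P(G)$ be closest to $f$ in $L^2$. Averaging \eqref{eq:tau} over the cubes rooted at $x$ gives $\|f(x)-P(x)\|_2\leq\delta+2^k\|f-P\|_{L^2}$. Now use Theorem \ref{thm:unitary}.
\end{proof}

\subsection{The constants depend on the dimension.}\label{sub:example}

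Let $k\geq3$ and $A=\mathbb F_2^N$. Let $r,s$ be reflections of the Euclidean plane such that $sr$ has order $3$, and regard them as operators on $\mathbb C^2$. Define a representation $\pi$ of $A\times\mathbb F_2$ on $\bigotimes_{a\in A}\mathbb C^2$ as follows. The group $A$ permutes the factors by translation, and $h_0=(0,1)$ acts by $r$ in every factor. Let $B$ act by $s$ in the factor $0$ and trivially in the others. Put $B_h=\pi(h)B\pi(h)$. Then $B_h$ commutes with $B$ for $h\neq h_0$, while $Y=BB_{h_0}$ satisfies $Y^3=1$ and $\|Y^{\pm1}-1\|_2=\sqrt3$.

On $G=(A\times\mathbb F_2)\times\mathbb F_2$ let $f(v,t)=B^t\pi(v)$. Then
\[
\Delta_{(h,e)}f(v,t)=B^{t+e}B_h^t\,\pi(h).
\]
For $h\neq h_0$ this equals $(BB_h)^tB^e\pi(h)$, which is polynomial of degree at most $1$. Hence $\|f\|_{U^k}^{2^k}\geq1-2^{-N}$.

On the other hand, $\Delta_{(0,1)}\Delta_{(h_0,0)}f$ equals $Y$ for $t=0$ and $Y^{-1}$ for $t=1$. Since $Y^3=1$, this function is fixed by $\Delta_{(0,1)}$. So $\Delta_{(0,1)}^{k-1}\Delta_{(h_0,0)}f$ is everywhere at distance $\sqrt3$ from $1$. Each $\Delta_h$ at most doubles the $L^2$-distance between unitary-valued maps. Therefore $\dist(f,\mathcal P(G))\geq2^{-k}\sqrt3$. Letting $N\to\infty$, we see that the constants in Theorem \ref{thm:main} cannot be chosen independently of $n$.

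\section*{Glossary}

\subsection*{Spaces and groups.}
\begin{description}
\item[$\G$] The ultraproduct of the finite abelian groups $G_i$.
\item[$C^m(X)$, $\mu^{[m]}$] The $m$-cubes of a nilspace and their Haar measure, Fact \ref{fact:haar}.
\item[$\Theta$] The identity component of the translation group, Fact \ref{fact:trans}.
\item[$\mathcal P(G)$] The polynomial maps $G\to\Un$ of degree at most $k-1$.
\end{description}

\subsection*{Maps.}
\begin{description}
\item[$\sigma_m$, $\tau$] The product over a discrete cube and the word solving for $q(\vec0)$, \eqref{eq:first} and \eqref{eq:tau}.
\item[$\Lambda_m$] The linearization of $\sigma_m$, \eqref{eq:linform}.
\item[$D(f)$] The defect of $f$.
\item[$\Phi$, $\varphi_i$, $\gamma$] The model, the morphisms into it and their ultralimit, Proposition \ref{prop:model}.
\item[$\kappa$] The homomorphism of Corollary \ref{cor:torus}.
\item[$\Phi_\theta$, $S_\theta$] The finite-dimensional family and its failure to be polynomial, Section \ref{sec:proof}.
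\end{description}

\end{document}
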